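\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Expansion joints along surfaces and symmetric arcs]{Expansion joints along geodesic surfaces\\ and symmetric arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
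An ideal arc in a hyperbolic $3$-manifold can sometimes be drilled out continuously, by lowering the cone angle around it from $2\pi$ to $0$. Elzenaar did this inside certain rings of octahedra, called expansion joints. We show that every embedded totally geodesic surface of finite area with a cusp is an expansion joint: the edges of any of its Epstein--Penner decompositions can be drilled by an explicit deformation which does not change the metric away from the surface. We then drill arbitrary systems of arcs in the mirror of a reflection, as well as axes of rotations, and show that these deformations survive long Dehn filling. As an application we prove Sakuma's conjecture on unknotting tunnels for all hyperbolic links of two components, and for families of highly twisted knots which go beyond the $2$-bridge knots.
\end{abstract}

\maketitle

\section{Introduction}
Hyperbolic cone manifolds allow the topology of a hyperbolic $3$-manifold to be changed gradually. If the cone angle around a closed geodesic is lowered from $2\pi$ to $0$ then the geodesic becomes a cusp; read backwards, this is Thurston's picture of Dehn filling~\cite{thurston}. Hodgson and Kerckhoff~\cite{hk} showed that angles in $[0,2\pi]$ can always be changed slightly. Kojima~\cite{kojima} and Wei\ss~\cite{weiss} showed that angles which are at most $\pi$ can be lowered all the way to $0$. Above $\pi$ there is no general existence theorem, and the singular locus can run into itself~\cite{yoshida}.

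We study the same problem for arcs with both ends in cusps. A torus with cone points of angle less than $2\pi$ is not Euclidean, so these cusps must open up as soon as the deformation starts. The guiding question is a conjecture of Sakuma (see \cite[preface]{aswy} and \cite[\S4]{sakuma}), that every unknotting tunnel of a hyperbolic link can be drilled by such a deformation. It contains the conjecture of Adams that unknotting tunnels are isotopic to geodesics. The latter is known for manifolds with two cusps~\cite{adams} and for generic manifolds with one cusp~\cite{cfp}, and remains open in general; see~\cite{elzenaar26} for recent work.

The closest earlier results are those of Elzenaar~\cite{elzenaar}, who drills an arc from each of the stacked Borromean rings (Theorem~3.5 there) and, more generally, the arcs in a \emph{concave lens}, a ring of ideal octahedra subject to conditions on its gluing (Theorem~4.2). The lens is called an \emph{expansion joint} because the metric away from it does not change. Fully augmented links contain lenses under two hypotheses on a planar cusp (Theorem~4.5), and after Dehn filling the deformations pass through metrics of variable negative curvature (Theorem~3.8). The same paper gives an argument for Sakuma's conjecture in the case of upper tunnels of $2$-bridge links (Remark~3.10). Deformations between compression bodies are constructed in~\cite{elzenaar24}.

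A concave lens retracts onto a totally geodesic surface. Our first result is that the surface is all that is needed.

\begin{mainthm}[Theorem~\ref{thm:surface}]\label{main:surface}
Let $M$ be a complete hyperbolic $3$-manifold, and let $\Sigma\subset M$ be a connected, properly embedded, totally geodesic surface of finite area with at least one cusp. Let $\tau$ be the set of edges of any Epstein--Penner decomposition of $\Sigma$. There is an explicit path of complete hyperbolic cone manifolds from $M$ to a complete hyperbolic structure on $M\setminus\tau$, along which the cone angle at each edge decreases strictly from $2\pi$ to $0$. The complement $M\setminus\Sigma$ embeds isometrically in every manifold of the path.
\end{mainthm}

If we allow the whole manifold to move, then we can drill arcs which need not be Epstein--Penner edges. We say that a system of disjoint simple ideal geodesics \emph{admits a cone deformation} if there is a continuous family of hyperbolic cone structures, with angle $\theta\in[0,2\pi]$ along each arc, in which the opened cusps become totally geodesic boundary (Definition~\ref{defn:deformation}). We prove in Theorem~\ref{thm:local} that such a family exists near $\theta=2\pi$ for \emph{every} system of arcs in a manifold of finite volume. In the presence of a symmetry it exists for all $\theta$.

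\begin{mainthm}[Theorems~\ref{thm:symmetric} and~\ref{thm:filling}]\label{main:symmetric}
Let $M$ have finite volume, and let $\tau$ be a system of disjoint simple ideal geodesics which is fixed pointwise by an isometry $\phi$. Suppose either that $\phi$ is a reflection, or that $\phi$ is a rotation of prime order and $\tau$ enters every cusp that the fixed set of $\phi$ enters. Then $\tau$ admits a cone deformation. So does its image in every sufficiently long Dehn filling of cusps that $\tau$ does not enter.
\end{mainthm}

The filled manifolds need not have any symmetry, and the metrics on them are hyperbolic. The idea of dividing by a rotation and doubling comes from \cite[Remarks~3.6 and~3.10]{elzenaar}, where it is credited to a referee. At $\theta=2\pi$ the doubled orbifold is not hyperbolic, and Theorem~\ref{thm:local} is what joins that construction to the complete structure on $M$. The idea does not apply to reflections \cite[Remark~4.8]{elzenaar}. For these we use the theorem of Bonahon and Otal on bending laminations, in the way that Schlenker~\cite{schlenker} used it for hyperideal polyhedra.

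\begin{mainthm}[Corollary~\ref{cor:twocusps} and Theorem~\ref{thm:knots}]\label{main:tunnels}
Every unknotting tunnel of a hyperbolic $3$-manifold with two cusps admits a cone deformation. In particular Sakuma's conjecture holds for all links of two components. Moreover, every knot in $\Sph^3$ with an unknotting tunnel belongs to a family of knots with tunnels, obtained from it by twisting along finitely many discs, such that the conjecture holds whenever all the twists are sufficiently large.
\end{mainthm}

We do not prove the conjecture for all knots. The amount of twisting that we need depends on the family, and is not effective. The rigidity theorems that we quote are stated in Appendix~\ref{sec:rigidity}.

\begin{convention}
All $3$-manifolds are orientable, but surfaces need not be. An \emph{arc system} is a non-empty finite union of pairwise disjoint simple geodesics, each running from a cusp to a cusp. The holonomy of a cone manifold is that of its nonsingular part.
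\end{convention}

\section{Geodesic surfaces as expansion joints}\label{sec:surfaces}
Let $M$ and $\Sigma$ be as in Main Theorem~\ref{main:surface}; the volume of $M$ may be infinite. We will cut $M$ along $\Sigma$ and insert the double of a convex polyhedron. Convex polyhedra over cusped surfaces have been related to Epstein--Penner decompositions before, for instance by Prosanov~\cite{prosanov}. The tree in Minkowski space that we use is familiar from Mess's work on flat spacetimes~\cite{mess}.

\subsection{A pattern of discs}
Write $\Sigma=\HH^2/\Gamma$, where $\HH^2\subset\RR^{2,1}$ is the hyperboloid. We call a vector \emph{causal} if it lies in the closed future cone. A \emph{decoration} of $\Sigma$ is a choice of horocycle at each cusp in some non-empty set of cusps. It is encoded by a $\Gamma$-invariant set $\mathcal U$ of future null vectors.

The convex hull construction of Epstein and Penner~\cite{ep} (see \cite{akiyoshi,springborn} for the case that some cusps are undecorated) gives a finite set $\tau$ of disjoint simple ideal geodesics. They cut $\Sigma$ into ideal polygons, together with one punctured ideal polygon around each undecorated cusp. Lift this decomposition to $\HH^2$. Its dual graph is a tree, and to each face $f$ there is associated, equivariantly, a nonzero causal vector $c_f$ such that
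\begin{equation}\label{eq:support}
\ip{c_f}{u}\le -1 \quad\text{for all $u\in\mathcal U$, with equality exactly at the vertices of $f$.}
\end{equation}
The vector $c_f$ is null exactly when $f$ surrounds an undecorated cusp. The vectors $c_f$ form finitely many orbits, each of which is closed and discrete.

If $f\ne g$ then each of these faces has a vertex that the other lacks. By \eqref{eq:support} the form $\ip{c_g-c_f}{\cdot}$ takes both signs on $\mathcal U$, so $c_g-c_f$ is spacelike. If $f$ and $g$ are adjacent along $e$ then this form vanishes at the two ends of $e$. Hence, for a future null vector $\xi$,
\begin{equation}\label{eq:side}
\ip{c_g-c_f}{\xi}>0 \iff \text{$\xi$ lies strictly on the same side of $e$ as $g$.}
\end{equation}

Put $q_f(s)=1+s^2\ip{c_f}{c_f}$. For those $s>0$ with $q_f(s)>0$, define
\[
D_f(s)=\{x\in\HH^2 : x-sc_f \text{ is future timelike}\}.
\]
This set shrinks as $s$ increases. The vector $sc_f-x$ is never causal, since otherwise $sc_f$ would have Lorentzian length at least $1$. Expanding $\ip{x-sc_f}{x-sc_f}$ therefore shows that $D_f(s)$ is defined by the inequality $2s\ip{x}{c_f}+2-q_f>0$. It is a round disc, or a horodisc when $c_f$ is null.

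Now embed $\HH^2$ as the plane $z=0$ in $\HH^3\subset\RR^{2,1}\oplus\RR$, and identify the upper hemisphere at infinity with $\HH^2$ by $x\mapsto(x,1)$. Then $D_f(s)$ is the ideal boundary of the open half-space
\[
H_f(s)=\{y\in\HH^3:\ip{y}{\nu_f}>0\},\qquad \nu_f=\frac{(2sc_f,\;2-q_f)}{q_f}.
\]
The closure of this half-space is disjoint from $\{z\le0\}$. Direct calculation gives
\begin{equation}\label{eq:gram}
\ip{\nu_f}{\nu_f}=1,\qquad \ip{\nu_f}{\nu_g}=1-\frac{2s^2\|c_f-c_g\|^2}{q_fq_g}.
\end{equation}
For an edge $e$ between faces $f$ and $g$, set
\[
\lambda_e(s)=\frac{s\,\|c_f-c_g\|}{\sqrt{q_f(s)\,q_g(s)}}.
\]
On the interval where $q_f$ and $q_g$ are positive, this increases strictly from $0$ to $\infty$. Let $s_e$ be the time at which it equals $1$.

\begin{lem}\label{lem:angle}
If $s<s_e$ then the complement of $H_f(s)\cup H_g(s)$ is a wedge of angle $2\arccos\lambda_e(s)$. If $s\ge s_e$ then $D_f(s)$ and $D_g(s)$ are disjoint, and if $s=s_e$ then they are tangent.
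\end{lem}
\begin{proof}
By \eqref{eq:gram} we have $-\ip{\nu_f}{\nu_g}=2\lambda_e^2-1$. If this lies in $(-1,1)$, it is the cosine of the angle of the wedge. If it is at least $1$, then the two half-spaces are disjoint or their closures cover $\HH^3$, with tangency in the case of equality. They cannot cover, because both miss $\{z\le0\}$.
\end{proof}

The next lemma is the reason that no unwanted singularities appear.

\begin{lem}\label{lem:between}
If $g$ lies strictly between $f$ and $h$ in the dual tree, and all three discs are defined at time $s$, then $\overline{D_f(s)}\cap\overline{D_h(s)}\subset D_g(s)$.
\end{lem}
\begin{proof}
Let $f=f_0,\dots,f_n=h$ be the path in the tree, and let $\xi$ be a future null vector. The half-planes beyond the successive edges crossed by the path are nested. By \eqref{eq:side}, the sequence $\ip{c_{f_i}}{\xi}$ therefore first increases and then weakly decreases, so its minimum is attained at an end. If $x-sc_f$ and $x-sc_h$ are causal, it follows that
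\[
\ip{x-sc_g}{\xi}\le\max\bigl\{\ip{x-sc_f}{\xi},\ \ip{x-sc_h}{\xi}\bigr\}\le 0 .
\]
As this holds for all $\xi$, the vector $x-sc_g$ is causal. If it is not timelike then it is a multiple of some $\xi$, and for this $\xi$ both inequalities are equalities. One of $x-sc_f$ and $x-sc_h$ is then a causal vector orthogonal to $\xi$, and so is a multiple of $\xi$. This is impossible, since $c_g-c_f$ and $c_g-c_h$ are spacelike.
\end{proof}

\subsection{The deformation}
One disc may shrink to a point before the others have separated, so we slow each disc down once it has left all of its neighbours.

\begin{cons}\label{cons:polyhedron}
Let $s_f$ be the largest value of $s_e$ over the edges of $f$, so that $q_f(s_f)>0$. Choose smooth nondecreasing functions $\sigma_f\colon[0,\infty)\to[0,\infty)$, depending only on the orbit of $f$, such that
\[
\sigma_f(s)=s \text{ for } s\le s_f,\qquad \sigma_f(s)\le s,\qquad q_f(\sigma_f(s))>0 .
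\]
For fixed $s>0$, write $D_f=D_f(\sigma_f(s))$ and $H_f=H_f(\sigma_f(s))$. These are locally finite families, because the vectors $c_f$ form a closed discrete set. Define
\[
E(s)=\{z\ge0\}\setminus\bigcup\nolimits_f H_f .
\]
\end{cons}

\begin{lem}\label{lem:polyhedron}
The faces of the convex polyhedron $E(s)$ are the plane $z=0$ and one \emph{upper face} in each plane $\partial H_f$. It has no vertices. It has one edge for each $e$ with $s<s_e$; this is a complete geodesic, with dihedral angle $2\arccos\lambda_e(s)$.
\end{lem}
\begin{proof}
Let $f$ and $g$ be adjacent along $e$. If $s<s_e$ then neither disc has been slowed down. If $s\ge s_e$ then $\sigma_f(s)$ and $\sigma_g(s)$ are at least $s_e$, so $D_f$ and $D_g$ are disjoint.

We claim that the conclusion of Lemma~\ref{lem:between} still holds. Let $\sigma$ be the least value of $\sigma_{f_i}(s)$ along the path from $f$ to $h$. If $\sigma=s$ there is nothing to prove. Otherwise $\sigma\ge s_{f_i}$ for some $i$, so the path crosses an edge $e$ with $s_e\le\sigma$. At time $\sigma$ the two open discs on either side of $e$ are disjoint. By Lemma~\ref{lem:between}, a point of $\overline{D_f(\sigma)}\cap\overline{D_h(\sigma)}$ would lie in both of their closures and in the interior of at least one. So there is no such point, and $\overline{D_f}\cap\overline{D_h}$ is empty. This proves the claim.

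The intersection of two closed half-spaces is the convex hull of its ideal points, and distinct horodiscs in our family have distinct centres. Hence $\overline{H_f}\cap\overline{H_h}\subset H_g$ whenever $g$ lies strictly between $f$ and $h$. It follows that only the neighbours of $f$ contribute to the boundary of $E(s)\cap\partial H_f$. It also follows, on taking $f$ as the middle face, that distinct neighbours cut disjoint closed half-planes from $\partial H_f$. Lemma~\ref{lem:angle} gives the angles.
\end{proof}

\begin{thm}\label{thm:surface}
Let $s_*=\max_e s_e$. There is a family $M(s)$, $0\le s\le s_*$, of complete hyperbolic cone manifolds with $M(0)=M$ and the following properties.
\begin{enumerate}
\item $M(s)$ is supported on the complement in $M$ of the edges $e$ with $s_e\le s$. For $s>0$ its singular locus consists of the remaining edges, with cone angles given by
\[
\cos\frac{\theta_e(s)}{4}=\lambda_e(s).
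\]
In particular $\theta_e$ decreases strictly from $2\pi$ to $0$ on $[0,s_e]$, and $M(s_*)$ is a complete hyperbolic structure on $M\setminus\tau$.
\item The holonomy of $\pi_1(M\setminus\tau)$ depends smoothly on $s$.
\item $M\setminus\Sigma$ embeds isometrically in $M(s)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $N$ be $M$ cut open along $\Sigma$. Double $E(s)$ along its upper faces, and let $\Gamma$ act on the double so that an element exchanges the two halves exactly when it exchanges the two sides of $\Sigma$. The quotient $W$ is a cone manifold whose boundary is totally geodesic and isometric to $\partial N$. Put $M(s)=N\cup W$. Then (3) is clear, and the cone angles come from Lemma~\ref{lem:polyhedron}. Projecting $W$ normally to $\Sigma$ and recording the distance from $N$ gives a proper Lipschitz map $M(s)\to M\times[0,\infty)$, so $M(s)$ is complete.

We next identify the topology. The normal ray from $x\in\HH^2$ leaves $E(s)$ exactly when $x$ lies in $\Omega=\bigcup D_f$. Rescaling these rays identifies $E(s)$ with $(\HH^2\times[0,1))\cup(\Omega\times\{1\})$. It therefore identifies $M(s)$ with $M\setminus Z$, where $Z=\Sigma\setminus(\Omega/\Gamma)$. The upper faces project to pieces which tile $\Omega$, and the edges of $E(s)$ project to disjoint chords. The chord belonging to $e$ lies on the geodesic
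\[
\ip{x}{c_f}/(2-q_f)=\ip{x}{c_g}/(2-q_g).
\]
It converges to $e$ as $s\to0$, moves continuously with $s$, and shrinks to a point as $s\to s_e$.

For small $s$ the pieces are joined in the pattern of the dual tree, so $\Omega$ is simply connected. It covers the undecorated cusps, and by \eqref{eq:support} it misses the horodiscs $\{\ip{x}{u}\ge-s\}$ for $u\in\mathcal U$. Thus $Z$ is a closed neighbourhood in $\Sigma$ of the decorated cusps, and the chords are isotopic to the edges. By the proof of Lemma~\ref{lem:polyhedron}, the closures of nonadjacent discs can meet only in the interior of $\Omega$. So the only change as $s$ increases is that $Z$ acquires a band along $e$ at time $s_e$. A cusp neighbourhood in $\Sigma$ is a properly embedded half-open annulus, and removing it does not change the homeomorphism type of $M$. This proves (1).

Finally, the holonomy of a loop is obtained from its holonomy in $M$ by inserting a factor each time the loop crosses a face $f$. This factor is the product of the reflections in $\partial H_f$ and in the plane $z=0$. The vector $\nu_f$ is a smooth function of $s$ and equals $(0,1)$ at $s=0$, which proves (2).
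\end{proof}

\begin{ex}
Let $\Sigma$ be a thrice-punctured sphere. If we decorate two cusps symmetrically, then $\tau$ is the arc joining them. If we decorate one cusp, then $\tau$ is the simple arc from that cusp to itself. In both cases every $c_f$ is null, so $\cos(\theta/4)$ is proportional to $s$. Thus each of the six simple ideal geodesics in an embedded totally geodesic thrice-punctured sphere can be drilled on its own, in any manifold. The arc drilled from the stacked Borromean rings in \cite[Theorem~3.5]{elzenaar} is of the first kind: it lies in the twice-punctured disc bounded by the component called $\alpha_1$ there.
\end{ex}

\section{Opening cusps along arbitrary arcs}\label{sec:local}
From now on $M$ has finite volume.

\begin{defn}\label{defn:deformation}
Let $\tau\subset M$ be an arc system, and replace each cusp entered by $\tau$ with a boundary torus. For $0<\theta<2\pi$, a \emph{$\theta$-structure} is a hyperbolic cone metric of finite volume on the result which is singular exactly along $\tau$, with angle $\theta$, and whose boundary is totally geodesic and orthogonal to $\tau$. A \emph{$0$-structure} is defined in the same way, with the arcs removed and their meridians made into rank $1$ cusps. The \emph{$2\pi$-structure} is $M$ itself.

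A \emph{cone deformation} is a family $M_\theta$ of $\theta$-structures, $0\le\theta\le2\pi$, whose developing maps vary continuously on compact subsets of the universal cover of $M\setminus\tau$.
\end{defn}

Attaching a funnel to each boundary component turns a $\theta$-structure into a complete cone metric on $M$, or on $M\setminus\tau$ if $\theta=0$.

Let $T_1,\dots,T_n$ be the cusps that $\tau$ does not enter, and choose generators $a_j,b_j$ of $\pi_1(T_j)$. We will also need structures which are defined only away from neighbourhoods of the $T_j$, and in which $t_j=\tr^2a_j-4$ may be nonzero.

\begin{thm}\label{thm:local}
For every arc system $\tau\subset M$ there are $\theta_0<2\pi$ and a continuous family $M_\theta$ of $\theta$-structures for $\theta_0\le\theta\le2\pi$. It can be chosen invariant under all isometries of $M$ that preserve $\tau$. It extends to a family $M_{\theta,t}$, for small $t=(t_1,\dots,t_n)\in\CC^n$, whose holonomy is smooth in $(\theta,t)$.
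\end{thm}
\begin{proof}
Let $k$ be the number of arcs. Choose small disjoint horoball neighbourhoods of the cusps, invariant under the isometry group. Let $U$ be the union of those which $\tau$ enters with thin tubes around the arcs, and put $S=\partial U$. Let $N$ be the compact manifold left after removing $U$ and the other cusp neighbourhoods. Then $\partial N=S\cup T_1\cup\dots\cup T_n$, with $\chi(S)=-2k$ and $\chi(N)=-k$. We deform $U$ by hand and then fit $N$ to it. Write $\theta=2\pi-\epsilon$, and let $X(\cdot)$ denote the character variety.

\smallskip\emph{Step 1: models for $U$.}
Let $T$ be one of the horotori in $U$, with its flat metric $h_0$ of area $A$, and mark the $m$ points where $\tau$ crosses it. Take a geodesic triangulation with these points as its vertices. Varying the $3m$ edge lengths, and giving the triangles constant curvature $-\kappa$, we get a family of cone metrics $h$ with $3m+1$ parameters.

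The map which records the $m$ cone angles and the area is a submersion at $h_0$. Indeed, multiplying the edge lengths by $e^{w_i+w_j}$, where $w$ is a function on the vertices, changes the angles to first order by a multiple of the cotangent Laplacian of $w$. This operator represents the Dirichlet energy of piecewise linear functions, so its image is the space of vectors with sum zero. Changing $\kappa$ changes the total angle, and scaling changes only the area.

Hence the metrics near $h_0$ with area $A$ and all angles $2\pi-\epsilon$ form a manifold of dimension $2m$, depending smoothly on $\epsilon$ near $0$. By Gauss--Bonnet they have $\kappa=m\epsilon/A$. For such an $h$, give $T\times[0,\infty)$ the metric
\begin{equation}\label{eq:end}
dy^2+\psi(y)^2h,\qquad \psi(y)=e^{-y}+\tfrac{\kappa}{4}e^{y}.
\end{equation}
Since $\psi''=\psi$ and $\psi^2-\psi'^2=\kappa$, this is hyperbolic, with cone angle $2\pi-\epsilon$ along the vertical rays through the marked points. For $\epsilon=0$ it is a cusp. For $\epsilon>0$ the level $e^{2y}=4/\kappa$ is totally geodesic and orthogonal to these rays. For $\epsilon<0$ we use it only near $y=0$.

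Join the rays in pairs, as prescribed by $\tau$, by tubes of cone angle $2\pi-\epsilon$. Each tube has a length and a twist. As $\tau$ has $2k$ ends, we obtain cone structures on $U$ parameterised by $\epsilon$ and by a manifold $\mathcal P$ of real dimension $4k+2k=6k$. Taking holonomy gives a smooth map
\[
\eta\colon\mathcal P\times(-\epsilon_0,\epsilon_0)\to X(S),
\]
where $X(S)$ is the product over the components of $S$. At the initial structure the holonomy of each component contains parabolics with distinct fixed points. So $X(S)$ is smooth there, of complex dimension $-3\chi(S)=6k$.

The map $\eta(\cdot,0)$ is an immersion. To see this, note that its values are representations of the fundamental groups of the components of $U$ in which the cusp groups are parabolic. From such a representation we recover the parameters smoothly. The parabolic fixed points determine the lifts of the arcs, the areas determine the horospheres, and these together determine the marked flat tori, the lengths and the twists.

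\smallskip\emph{Step 2: the character variety of $N$.}
Let $\rho_0$ be the holonomy of $M$, restricted to $N$, and take cohomology with coefficients in $\mathfrak{sl}_2(\CC)$ twisted by $\rho_0$. Since $\rho_0$ is trivial on the meridians of $\tau$, every coboundary vanishes on them, and a cocycle which vanishes on them descends to $\pi_1(M)$. Theorem~\ref{thm:hk}, applied to $M$, gives the following.
\begin{quote}
$(\ast)$ A class in $H^1(N)$ is zero if it vanishes on the meridians of $\tau$ and preserves, to first order, $\tr^2$ of a primitive element in each cusp of $M$.
\end{quote}
In particular $H^1(N)\to H^1(\partial N)$ is injective. By Poincar\'e duality its image has half the dimension of the target, so $\dim H^1(N)=\frac12(6k+2n)=3k+n$. On the other hand, $\rho_0$ is irreducible and is nontrivial on each $T_j$. Thurston's inequality (\cite[Theorem~5.6]{thurston}, \cite[Proposition~3.2.1]{cullershalen}) says that every component of $X(N)$ through such a point has dimension at least $n-3\chi(N)=3k+n$. Thus $X(N)$ is smooth at $\rho_0$, with tangent space $H^1(N)$.

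\smallskip\emph{Step 3: matching.}
For given $(\epsilon,t)$, consider the equations
\begin{equation}\label{eq:match}
\rho|_S=\eta(p,\epsilon),\qquad \tr^2\rho(a_j)=4+t_j\quad(1\le j\le n)
\end{equation}
in the unknowns $(\rho,p)\in X(N)\times\mathcal P$. There are $12k+2n$ real equations and the same number of real unknowns. Suppose that $(z,\dot p)$ is in the kernel of the linearisation at the initial solution. Along $\eta(\cdot,0)$ the meridians stay trivial and the cusps of $U$ stay parabolic, so $z=0$ by $(\ast)$. Then $\dot p=0$, as $\eta(\cdot,0)$ is an immersion. By the implicit function theorem, \eqref{eq:match} has a locally unique solution, which depends smoothly on $(\epsilon,t)$.

\smallskip\emph{Step 4: gluing.}
We use the Ehresmann--Thurston principle \cite[Theorem~I.1.7.1]{ceg}. It says that representations near $\rho_0$ are the holonomies of a continuous family of hyperbolic structures on a thickening of $N$. It also says that two nearby structures with the same holonomy agree, after a small isotopy, away from the boundary of the thickening. Applying the second statement to a collar of $S$, we can glue the structure on $N$ to the model on $U$. For $\epsilon>0$, cut off each end \eqref{eq:end} at its totally geodesic level. This gives $M_{\theta,t}$. When $t=0$ the groups $\pi_1(T_j)$ are parabolic, and we reattach the cusps to get $M_\theta$. Continuity at $\theta=2\pi$ is visible in \eqref{eq:end}.

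The set of models with a given $\epsilon$ does not depend on the triangulations used to parameterise it. So the finite group of isometries preserving $\tau$ acts on the solutions of \eqref{eq:match} with $t=0$, and by uniqueness it fixes each of them. As in Lemma~\ref{lem:symmetry}, we may then carry out the gluing in the quotient orbifold.
\end{proof}

\section{Symmetric arcs and unknotting tunnels}\label{sec:symmetric}

\begin{thm}\label{thm:symmetric}
Let $\tau\subset M$ be an arc system which is fixed pointwise by an isometry $\phi$. Suppose that either
\begin{enumerate}
\item $\phi$ is a rotation of prime order $p$, and $\tau$ enters every cusp that the fixed set of $\phi$ enters; or
\item $\phi$ is a reflection.
\end{enumerate}
Then $\tau$ admits a cone deformation.
\end{thm}
\begin{proof}
Theorem~\ref{thm:local} gives $\phi$-invariant structures for $\theta_0\le\theta\le2\pi$. Let $Y$ be the double of $M_{\theta_0}$ along its boundary, let $\iota$ be the doubling reflection, and put $F=\langle\phi\rangle\times\langle\iota\rangle$. Then $Y$ is a cone manifold of finite volume which is singular along a link $\hat\tau$, the double of $\tau$.

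It is enough to find a continuous family $Y_\theta$, $0\le\theta\le\theta_0$, of $F$-invariant cone structures on $(Y,\hat\tau)$ with angle $\theta$ and with $Y_{\theta_0}=Y$. The mirror of $\iota$ is then totally geodesic and orthogonal to $\hat\tau$, and cutting along it gives $M_\theta$. We will use the standard fact that an isometry of one of our manifolds which is isotopic to the identity is the identity. Thus, if every element of a finite group of diffeomorphisms is isotopic to an isometry, then these isometries form an action of the group.

\smallskip\emph{Rotations.}
By hypothesis the fixed set of $\phi$ in $Y$ is compact. So $Q=Y/\langle\phi\rangle$ is a cone manifold whose cusps are tori and whose singular locus is a link. The angles are $\theta_0/p$ along the image of $\hat\tau$ and $2\pi/p$ along the other components, so they are all at most $\pi$. By Theorem~\ref{thm:kojima}, for each $\theta\in[0,\theta_0]$ there is a structure $Q_\theta$, unique up to isotopy, in which $\theta_0/p$ is replaced by $\theta/p$ and the other angles are unchanged. By uniqueness, $\iota$ is isotopic to an isometric involution of $Q_\theta$.

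Fix $\theta_1\in[0,\theta_0]$. Lemma~\ref{lem:symmetry} deforms $Q_{\theta_1}$ continuously, together with its involution, through all nearby angles. By uniqueness this local family is $Q_\theta$. Hence $Q_\theta$ is continuous in $\theta$, and the equivariant diffeomorphism type of the involution is locally constant. Since $[0,\theta_0]$ is connected, we may regard the $Q_\theta$ as a continuous family of $\iota$-invariant structures on $Q$. Pulling them back by the branched cover $Y\to Q$ gives $Y_\theta$.

\smallskip\emph{Reflections.}
The mirror of $\phi$ in $Y$ is a surface containing $\hat\tau$. Cut $Y$ along it, and call the result $Q$; it has one or two components. The volume of $Q$ is finite and positive. Its boundary is totally geodesic except along the copies of $\hat\tau$, where it is bent convexly through the exterior angle $\pi-\theta_0/2$. Each flat piece of the boundary is the convex core of its Fuchsian group. So each component of $Q$ is the convex core of a geometrically finite, non-Fuchsian hyperbolic manifold. Its bending lamination consists of the copies of $\hat\tau$, with weight $\pi-\theta_0/2$, together with the rank $1$ cusps, with weight $\pi$.

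This lamination therefore satisfies the conditions of Theorem~\ref{thm:bo}. They continue to hold when $\pi-\theta_0/2$ is increased to $\pi-\theta/2$ for any $\theta\in[0,\theta_0]$. So there is a convex core $Q_\theta$ with these weights, unique up to isotopy. By uniqueness, $F$ acts isometrically on $Q_\theta$.

The involution $\phi$ acts freely on $\partial Q$. Homotopic involutions of a hyperbolic surface are conjugate by a map isotopic to the identity, so $\phi$ also acts freely on $\partial Q_\theta$. Gluing $\partial Q_\theta$ to itself by $\phi$ gives a cone structure $Y_\theta$ on $(Y,\hat\tau)$ with angle $\theta$ and with an isometric action of $F$.

For any $\theta_1$, Lemma~\ref{lem:symmetry} deforms $Y_{\theta_1}$ equivariantly through nearby angles. Cutting this local family along the mirror of $\phi$ gives convex cores with the same bending data as $Q_\theta$. By uniqueness the local family is $Y_\theta$. As before, the family $Y_\theta$ is therefore continuous and its equivariant type is constant.
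\end{proof}

\subsection{Dehn filling}

\begin{thm}\label{thm:filling}
Let $M$ and $\tau$ be as in Theorem~\ref{thm:symmetric}. There is a finite set of slopes on each cusp $T_j$ not entered by $\tau$ with the following property. If $M'$ is obtained by filling some or all of the $T_j$ along slopes outside these sets, then $M'$ is hyperbolic and $\tau$ is isotopic in $M'$ to an arc system which admits a cone deformation.
\end{thm}
\begin{proof}
We first extend the deformation $M_\theta$ to a family $M_{\theta,t}$, where $t_j=\tr^2a_j-4$ as in Section~\ref{sec:local}. Near $\theta=2\pi$ this is part of Theorem~\ref{thm:local}. Near any other value of $\theta$, apply Theorem~\ref{thm:hk} to the double $Y_\theta$, prescribing the angle along $\hat\tau$ and the values
\[
\tr^2a_j=4+t_j,\qquad \tr^2\iota(a_j)=4+\bar t_j.
\]
These data are $\iota$-invariant, so by Lemma~\ref{lem:symmetry} the resulting structures are again doubles. Where two of the local families overlap they agree for small $t$, by the uniqueness in Theorem~\ref{thm:hk}. By compactness we obtain a single family over $[0,2\pi]\times B$, where $B$ is a closed ball about $0$ in $\CC^n$.

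The holonomies of $a_j$ and $b_j$ commute, so $b_j=\exp(\zeta_j\log a_j)$ for a smooth function $\zeta_j(\theta,t)$. At $t=0$ this is the shape of the cusp $T_j$ in $M_\theta$, which is not real. After shrinking $B$, the functions $\zeta_j$ and their $t$-derivatives are bounded, and $|\operatorname{Im}\zeta_j|$ is bounded away from $0$.

Put $t_j=4\sinh^2(u_j/2)$, so that $a_j$ and $b_j$ have complex lengths $u_j$ and $\zeta_ju_j$. By Thurston's description of a deformed cusp \cite[\S\S4.4--4.5]{thurston}, the structure extends smoothly over the filling of $T_j$ along the slope $a_j^{p_j}b_j^{q_j}$ if
\begin{equation}\label{eq:filling}
u_j=\frac{2\pi i}{p_j+q_j\,\zeta_j(\theta,t(u))}.
\end{equation}
For an unfilled cusp we use the equation $u_j=0$ instead. The right side of \eqref{eq:filling} and its $u$-derivatives are $O\bigl(1/(|p_j|+|q_j|)\bigr)$, uniformly in $\theta$. If each slope lies outside a suitable finite set, then the right sides define a contraction of a small polydisc. Its fixed point depends continuously on $\theta$, and gives a $\theta$-structure on $(M',\tau)$ for every $\theta\in[0,2\pi]$.
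\end{proof}

\subsection{Fully augmented links}
The complement of a hyperbolic fully augmented link admits a reflection, whose mirror is called the reflection surface. Its crossing circles bound totally geodesic twice-punctured discs. In each of these discs, the arc joining the two punctures lies in the mirror~\cite{purcell}. Our theorems therefore give the following, with no hypothesis on the planar cusps; compare \cite[Theorem~4.5]{elzenaar}.

\begin{cor}
In the complement of a hyperbolic fully augmented link, Theorem~\ref{thm:surface} applies to every crossing disc and to every component of the reflection surface. Every arc system in the reflection surface admits a cone deformation. If the arcs do not end on crossing circles, then they also admit a cone deformation in every link obtained by twisting sufficiently many times along each crossing circle. \qed
\end{cor}

\subsection{Unknotting tunnels}
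An \emph{unknotting tunnel} is a properly embedded arc whose exterior is a genus $2$ handlebody. Futer~\cite{futer} showed that a tunnel of a \emph{knot} is fixed pointwise by a strong inversion only if it is the upper or lower tunnel of a $2$-bridge knot. For links of two components there is no such restriction.

\begin{cor}\label{cor:twocusps}
Every unknotting tunnel of a finite volume hyperbolic $3$-manifold with two cusps is isotopic to a geodesic which admits a cone deformation.
\end{cor}
\begin{proof}
The exterior of the tunnel has connected boundary, so the tunnel enters both cusps. It is the cocore of a $2$-handle attached to the handlebody along a separating curve. The hyperelliptic involution of the handlebody acts on this curve as a half-turn, and so extends over the $2$-handle as a rotation about the cocore. Adams~\cite{adams} showed that this involution is realised by an isometry, which fixes pointwise a geodesic isotopic to the tunnel. Apply Theorem~\ref{thm:symmetric}(1).
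\end{proof}

For knots we obtain a symmetry by augmenting. The following links generalise the stacked Borromean rings of~\cite{elzenaar}.

\begin{cons}\label{cons:link}
Let $K\subset\Sph^3$ be a knot with an unknotting tunnel $\tau$, placed so that $K\cup\tau$ is a theta graph. Its regular neighbourhood $V$ is an unknotted handlebody. A \emph{disc system} is a pants decomposition of $\partial V$ whose curves all bound discs in $V$. A \emph{move} keeps two of the curves and replaces the third by a curve that meets it twice. The two curves that are kept are nonseparating, and they cut $\partial V$ into a four-holed sphere.

Let $\mathcal D_0=\{d,d',\gamma_0\}$. Here $d$ and $d'$ are meridians of the two edges of $K$, and $\gamma_0$ is a separating curve bounding a disc which contains $\tau$ and meets $K$ only at the ends of $\tau$. Choose a sequence of moves $\mathcal D_0,\dots,\mathcal D_n$ which ends at the three meridians of a planar theta graph spine of $V$.

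Such a sequence always exists. Any two nonseparating disc systems are joined by a chain in which consecutive systems share two curves~\cite{chomccullough}. Once two curves are fixed, the choices for the third form a Farey graph, which is connected.

Let $\gamma_i$ be the curve introduced by the $i$th move. Push $\gamma_0,\dots,\gamma_n$ onto successively larger parallel copies of $\partial V$, and let $L$ be their union. For $\mathbf m=(m_0,\dots,m_n)\in\mathbb Z^{n+1}$, let $(K_{\mathbf m},\tau)$ be the result of $1/m_i$ surgery on each $\gamma_i$.
\end{cons}

Each surgery reglues a copy of $\partial V$ by a power of a Dehn twist which extends over $V$. So $K_{\mathbf m}$ is again a knot in $\Sph^3$ with unknotting tunnel $\tau$, and $K_{\mathbf 0}=K$.

\begin{thm}\label{thm:knots}
For every link as in Construction~\ref{cons:link} there is a constant $C$ with the following property. If $|m_i|\ge C$ for all $i$, then $K_{\mathbf m}$ is hyperbolic and its tunnel $\tau$ is isotopic to a geodesic which admits a cone deformation.
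\end{thm}
\begin{proof}
Cut $\Sph^3\setminus(K\cup L)$ along the pairs of pants of the decompositions $\mathcal D_i$, extending each of them along vertical annuli until it reaches the link. For $d$ and $d'$ these annuli continue inwards to $K$.

The piece between $\mathcal D_{i-1}$ and $\mathcal D_i$ is a thickened four-holed sphere, with a curve removed from each end and with the two curves meeting twice. By Agol \cite[Lemma~2.3]{agol}, it has a hyperbolic structure whose boundary consists of four totally geodesic thrice-punctured spheres. This structure is the double of a regular ideal octahedron along four alternate faces.

The two remaining pieces are products of a pair of pants with an interval. The outer one is the exterior of the planar theta graph. The inner one is $V\setminus K$ cut along the punctured discs bounded by $d$ and $d'$, and its middle surface is the twice-punctured disc bounded by $\gamma_0$. These two pieces only serve to glue boundary components of the other pieces in pairs.

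Every homeomorphism between thrice-punctured spheres is isotopic to an isometry, and isometries match up horocycles of equal length. So the pieces glue to a complete hyperbolic structure of finite volume on $\Sph^3\setminus(K\cup L)$.

Each doubled octahedron has a reflection exchanging its two halves. On each boundary sphere this restricts to the reflection in the three geodesics joining distinct punctures. That reflection commutes with all isometries of the sphere, so the reflections of the pieces fit together to give a reflection of the whole manifold. The tunnel joins the two punctures made by $K$ in the disc bounded by $\gamma_0$, so it is isotopic to a geodesic in the mirror. It does not enter the cusps of $L$, and Theorem~\ref{thm:filling} applies.
\end{proof}

\begin{rem}
If every move keeps $d$ and $d'$, then the knots $K_{\mathbf m}$ are $2$-bridge knots, as in \cite[Theorem~3.8]{elzenaar}. In general, a long stretch of moves which keep the same pair of curves becomes, after large twisting, a cabling operation in the sense of Cho and McCullough~\cite{chomccullough}. They show that a tunnel determines its sequence of cablings, and that upper and lower tunnels of $2$-bridge knots use only one. So sequences with several such stretches give tunnels which, by Futer's theorem, are not fixed pointwise by any strong inversion.
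\end{rem}

\appendix
\section{Rigidity theorems for cone manifolds}\label{sec:rigidity}
In this appendix $C$ is a hyperbolic cone $3$-manifold of finite volume without boundary. Its singular locus is a link, possibly empty, and its cusps are tori. A cusp with a chosen meridian counts as a singular curve of angle $0$.

\begin{thm}[{Hodgson--Kerckhoff \cite[Theorem~4.7]{hk}}]\label{thm:hk}
Suppose that the cone angles of $C$ are at most $2\pi$. Then the character variety of the nonsingular part is smooth at the holonomy of $C$, and its tangent space is the first cohomology with coefficients in $\mathfrak{sl}_2(\CC)$. Local holomorphic coordinates are given by the complex lengths of the meridians of the singular curves of positive angle, together with $\tr^2$ of one primitive element in each cusp. Nearby characters in which these lengths are purely imaginary are realised, away from the cusps, by a continuous family of cone structures. A cusp in which $\tr^2=4\cos^2(\theta/2)$, for small $\theta\ge0$, fills in to a curve of angle $\theta$.
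\end{thm}

See Choi and Series~\cite{choiseries} for details of the coordinates at cusps, and Kapovich \cite[\S8.8]{kapovich} for the nonsingular case.

\begin{thm}[Kojima~\cite{kojima}]\label{thm:kojima}
Suppose that the cone angles $\alpha_i$ of $C$ are at most $\pi$. For any numbers $\beta_i\in[0,\alpha_i]$ there is a cone structure on the same pair with angles $\beta_i$, and it is unique up to isotopy.
\end{thm}

The theorem is stated in this form in \cite[Theorems~1.2 and~1.3]{yoshida}.

\begin{thm}[{Bonahon--Otal \cite[Th\'eor\`emes~2 and~3]{bo}}]\label{thm:bo}
Let $Q$ be a compact $3$-manifold whose interior admits a complete hyperbolic metric, and let $\alpha$ be a weighted multicurve on the non-toral part of $\partial Q$. Count rank $1$ cusps as curves of weight $\pi$. Then $\alpha$ is the bending lamination of a geometrically finite, non-Fuchsian hyperbolic metric if and only if:
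\begin{enumerate}
\item every weight is at most $\pi$;
\item $i(\partial A,\alpha)>0$ for every essential annulus or M\"obius band $A$; and
\item $i(\partial D,\alpha)>2\pi$ for every essential disc $D$.
\end{enumerate}
The metric is then unique up to isotopy.
\end{thm}

We also need the following standard consequence of Theorem~\ref{thm:hk}; compare \cite[Proposition~2.1]{yoshida}.

\begin{lem}\label{lem:symmetry}
Let $C$ be as in Theorem~\ref{thm:hk}, and let $F$ be a finite group of isometries of $C$. If the cone angles and cusp traces of a small deformation are $F$-invariant, then the deformation can be realised by $F$-invariant structures. Here an element which reverses orientation acts on traces by complex conjugation.
\end{lem}
\begin{proof}
Let $C^\circ$ be the nonsingular part and let $\rho$ be the deformed holonomy. By Theorem~\ref{thm:hk}, the character of $\rho$ is fixed by $F$. So each element of the orbifold fundamental group of $C^\circ/F$ acts on $\rho$ as conjugation by an isometry of $\HH^3$ with the same orientation behaviour. This isometry is unique and depends continuously on $\rho$, because $\rho$ is non-elementary. Hence $\rho$ extends to a representation of the orbifold group which is close to the original one. The Ehresmann--Thurston principle, applied to a compact core of $C^\circ/F$, gives an $F$-invariant structure on a compact core of $C^\circ$. The cone tubes and cusps that complete it are determined by the structure near its boundary, so the action extends over them.
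\end{proof}

\end{document}
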